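\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\allowdisplaybreaks

\begin{document}
\title{Product and Quotient Set Dominance at Every Subset Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random $m$-element subset of a finite group $G$. We find a limit law for $|AA|-|AA^{-1}|$ that holds for all finite groups and all $m\to\infty$, apart from one window of sizes in certain special groups. The law is Gaussian or compound Poisson, and its parameters are explicit. As a consequence, every large non-abelian generalized dihedral group has more $m$-subsets with $|AA|>|AA^{-1}|$ than with $|AA|<|AA^{-1}|$, for each $2\le m\le |G|/2$. This proves the size-by-size strengthening of the Miller--Vissuet conjecture, due to Haviland et al.\ and Ascoli et al., for all but finitely many groups. For groups with $o(|G|^{1/2})$ conjugacy classes, we show that dominance at every size has a sharp threshold at $\theta_*|G|^{1/2}$ involutions, where $\theta_*$ is a universal constant. It follows that all large symmetric groups and non-abelian simple groups are product-dominant at every size.
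\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background}
For a finite subset $A$ of a group, put
\[
AA:=\{xy:x,y\in A\},\qquad AA^{-1}:=\{xy^{-1}:x,y\in A\},\qquad d(A):=|AA|-|AA^{-1}|.
\]
The set $A$ is \textbf{MPTQ} (more products than quotients) if $d(A)>0$, and \textbf{MQTP} if $d(A)<0$. In the integers the first kind are the classical MSTD sets, and their frequency depends on their size. They form a positive proportion of all subsets of an interval, by Martin and O'Bryant \cite{MO}, but a vanishing proportion of the sparse subsets, by Hegarty and Miller \cite{HM}.

Zhao \cite{Zhao} counted MSTD sets in finite abelian groups. Miller and Vissuet \cite{MV} showed that $d(A)=0$ for almost all subsets of a large finite group, and conjectured that dihedral groups have more MPTQ than MQTP subsets. Amit et al.\ \cite{Amit} recently proved this. They also gave sufficient conditions, in terms of the involutions and the center, for either kind of subset to be the more numerous in a general group.

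These counts pool all sizes together, so they give no information about a prescribed size. We say that $G$ is \textbf{product-dominant at size $m$} if it has more MPTQ than MQTP subsets with $m$ elements, and \textbf{quotient-dominant at size $m$} if it has fewer. Only $2\le m\le |G|/2$ matters, since $d(A)=0$ for all other sizes. Haviland et al.\ proposed the following strengthening of the Miller--Vissuet conjecture for dihedral groups, and Ascoli et al.\ extended it. Both versions are stated in \cite{Ascoli}.

\begin{conj}\label{conj}
Let $G=X\rtimes C_2$ be a generalized dihedral group, where $C_2$ acts on the finite abelian group $X$ by inversion. For every $m$, there are at least as many MPTQ as MQTP subsets of $G$ of size $m$.
\end{conj}

This was known for $m=2,3$ in dihedral groups, and for $6\le m\le c\sqrt{|G|}$, where $c$ is small and depends on the number of involutions in $X$ \cite{Ascoli}.

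Less is known about prescribed sizes in other groups. Hemmady, Lott, and Miller \cite{HLM} found the first-order sizes of the sumset and difference set of a sparse random subset of a cyclic group, leaving open the range between $\sqrt{|G|}$ and $\sqrt{|G|\log|G|}$. Mandal and Neetu \cite{MN} counted sets of sizes two and three in dicyclic groups. Barbieri, Lek\v se, and Zozaya \cite{BLZ} computed expected energies, in which the numbers of conjugacy classes and of involutions appear. They deduced that $|AA|$ and $|AA^{-1}|$ have bounded ratio with positive probability when $m=o(\sqrt{|G|})$. Yadin \cite{Yadin} located the threshold for two random sets to satisfy $AB\cup BA=G$, using an exponential sum over centralizers that reappears in \eqref{eq:muminus}. In many groups $|AA|$ and $|AA^{-1}|$ agree to first order, and the sign of $d(A)$ is then decided by their fluctuations. We determine these fluctuations.

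\subsection{Main results}
Throughout, $G$ is a group of order $N$ that is not an elementary abelian $2$-group. (In such groups $d$ vanishes identically.)

\begin{defn}
Let $T$ and $T_3$ be the numbers of elements of orders $2$ and $3$, and let $K$ be the number of conjugacy classes. Put
\[
r(g):=\#\{x:x^2=g\},\qquad c(g):=|C_G(g)|/N,\qquad K_2:=\sum_g c(g)^2 .
\]
For $2\le m\le N/2$, put $\la:=m^2/N$ and $w_g:=e^{-mr(g)/N}$, and define
\begin{align}
\mu_+&:=e^{-\la}\Big(T(e^{\la/2}-1)+\sum_g(1-w_g)\Big),\\
\mu_-&:=e^{-\la}\Big(\sum_g w_g\big(e^{\la c(g)/2}-1\big)+\frac{T_3m^3}{3N^2}\Big),\label{eq:muminus}\\
\sigma^2&:=3Ne^{-2\la}(e^\la-1-\la),\qquad\qquad \Delta:=\mu_++\mu_-+\sigma .
\end{align}
With $\rho:=\prod_{i=0}^{m-1}\frac{N-2i}{N-i}$, define also
\begin{equation}
\alpha_1:=T\rho,\qquad \alpha_2:=\frac{(N-T)\rho^2}{2},\qquad
\alpha_{-1}:=\sum_g\rho^{2-c(g)}\prod_{i=0}^{m-1}\Big(1-\frac{r(g)}{N-2i}\Big)_+ .
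\end{equation}
A sequence of pairs $(G,m)$ is \textbf{exceptional} if $m\asymp N/K$, $m=O(\sqrt N)$, and $K_2\asymp K$ all hold.
\end{defn}

Thus involutions and squares favor products, while commuting pairs and elements of order $3$ favor quotients. We write $\Po(\alpha)$ for a Poisson variable of mean $\alpha$, and different occurrences are independent.

\begin{thm}\label{thm:law}
Let $(G,m)$ run through a sequence with $m\to\infty$ and $m\le N/2$. Let $A$ be a uniformly random $m$-subset of $G$.
\begin{enumerate}[(i)]
\item Suppose that $\Delta\to\infty$, that $\sigma/\Delta\to s$, and that no subsequence is exceptional. Then $(d(A)-\mu_++\mu_-)/\Delta$ converges in law to the normal distribution with mean $0$ and variance $s^2\ge0$.
\item Suppose that $\Delta=O(1)$, and let $Y:=\Po(\alpha_1)+2\Po(\alpha_2)-\Po(\alpha_{-1})$. Then
\[
\sum_{k\ne0}\big|\P(d(A)=k)-\P(Y=k)\big|\ =\ o\big(\P(Y\ne0)\big).
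\]
\end{enumerate}
\end{thm}

The error in (ii) is relative, so the theorem compares MPTQ and MQTP sets even when both are exponentially rare. Exceptional sequences with $m\to\infty$ do not occur if $K=o(\sqrt N)$ or $K\asymp N$. In general they have to be excluded; see Section~\ref{sec:future}. Our first application settles Conjecture~\ref{conj} for all but finitely many groups.

\begin{thm}\label{thm:dih}
Every sufficiently large non-abelian generalized dihedral group is product-dominant at every size $2\le m\le N/2$.
\end{thm}

The second application identifies the condition for dominance at every size in groups with few conjugacy classes. Put
\[
Y_{\theta,x}:=\Po(\theta\sqrt x)+2\Po(x/2)-\Po(x),\qquad
\theta_*:=\inf\{\theta\ge0:\ \E\sgn Y_{\theta,x}>0\text{ for all }x>0\}.
\]

\begin{thm}\label{thm:threshold}
We have $1/6\le\theta_*\le2/3$. Let $G$ run through a sequence of groups with $N\to\infty$ and $K=o(\sqrt N)$.
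\begin{enumerate}[(i)]
\item If $\liminf T/\sqrt N>\theta_*$, then eventually $G$ is product-dominant at every size $2\le m\le N/2$.
\item If $\limsup T/\sqrt N<\theta_*$, then eventually $G$ is quotient-dominant at some size.
\end{enumerate}
\end{thm}

We also show that sufficiently large
\begin{itemize}
\item symmetric groups and non-abelian simple groups are product-dominant at every size $2\le m\le N/2$ (Theorem~\ref{thm:simple}), and
\item abelian groups other than $C_2^n$ are quotient-dominant at every size $3\le m\le N/2$ (Theorem~\ref{thm:abelian}).
\end{itemize}
Other groups change sides as $m$ grows (Examples~\ref{ex:one} and~\ref{ex:two}). Summing over $m$ recovers the dominance criteria of \cite{Amit} (Remark~\ref{rmk:sum}).

The main idea is to build $A$ one element at a time. After $t$ steps, a typical missing product and a typical missing quotient are both covered at rate about $2t/N$. Hence $e^{t^2/N}d(A)$ is a martingale up to corrections that come from the structure of $G$, and these corrections add up to $e^\la(\mu_+-\mu_-)$.

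Sections~\ref{sec:graphs} and~\ref{sec:indep} set up the forbiddance graphs and count their independent sets of a given size. Section~\ref{sec:large} treats large subsets, and Section~\ref{sec:medium} treats small subsets and constructs the martingale. Section~\ref{sec:clt} completes the proof of Theorem~\ref{thm:law}. The applications are in Section~\ref{sec:apps}, and Section~\ref{sec:future} lists what remains open.

\subsection*{Conventions}
We write $a\lesssim b$ for $a=O(b)$, and $L:=\log N$. We pass to subsequences freely, so any quantity may be assumed to converge in $[0,\infty]$. Let $a_1,a_2,\dots$ be a uniformly random ordering of $G$, and put
\[
A_t:=\{a_1,\dots,a_t\},\qquad d_t:=d(A_t),\qquad p:=t/N,\qquad \la_t:=t^2/N .
\]
Additive errors of size $N^{O(1)}e^{-L^3/4}$ are called negligible and are usually omitted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
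\section{Forbiddance graphs}\label{sec:graphs}

We begin with some standard facts.

\begin{lem}\label{lem:group}
We have $\sum_gc(g)=K$, $\sum_gr(g)=N$, and $\sum_gr(g)^2\le NK$. Moreover,
\[
T\ <\ r_{\max}:=\max_gr(g)\ \le\ \min\{\sqrt{NK},\,3N/4\}.
\]
\end{lem}

\begin{proof}
The two identities are clear. The equation $x^2=(xy)^2$ says that $x^{-1}yx=y^{-1}$, which has at most $|C_G(y)|$ solutions $x$. This bounds $\sum r(g)^2$.

Suppose that $S=\{x:x^2=g\}$ has more than $3N/4$ elements, and let $x\in S$. More than $N/2$ elements $y$ satisfy $y,xy\in S$. Each has $x^{-1}y^{-1}xy=y^2=g$, so they lie in one coset of $C_G(x)$, and $x$ is central. Hence $G$ is abelian, $g=e$, and $S=G$, which we have excluded.
\end{proof}

We use the forbiddance graphs of \cite{Zhao,Amit}.

\begin{defn}
Let $P_g$ be the graph on $G$ joining each $x$ to $\pi(x)=x^{-1}g$, and let $Q_g$ be the graph joining each $x$ to $\pi(x)=g^{-1}x$. The letter $\ga$ ranges over the $2N$ members of the two \textbf{families} $(P_g)$ and $(Q_g)$, and $\pi_\ga$ is the corresponding permutation. Put $s_\ga=-1$ in the first family and $s_\ga=1$ in the second. Let $I_\ga$ be the indicator that $A$ is independent in $\ga$, meaning that $A\cap\pi_\ga A=\emptyset$.
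\end{defn}

A set is independent in $P_g$ exactly when $g\notin AA$, and in $Q_g$ exactly when $g\notin AA^{-1}$. Hence
\begin{equation}
d(A)=\sum_\ga s_\ga I_\ga .
\end{equation}
Let $r_\ga$ and $Nc_\ga$ be the numbers of fixed points of $\pi_\ga$ and $\pi_\ga^2$. The pair $(r_\ga,c_\ga)$ is $(r(g),c(g))$ for $P_g$. For $Q_g$ it is $(N,1)$, $(0,1)$, or $(0,0)$, according as $g$ has order $1$, $2$, or more. Loops are not counted as edges or in degrees. Thus $\ga$ has $r_\ga$ loops and
\[
e_\ga=N-Nc_\ga/2-r_\ga/2
\]
edges.

We often use the \textbf{Latin property}: for all $x,y\in G$, each family has exactly one member with $\pi_\ga x=y$. If $j(\ga,\ga')$ is the number of common edges of $\ga$ and $\ga'$, it gives
\begin{equation}\label{eq:latin}
\sum_\ga r_\ga=2N,\qquad \sum_{\ga'}j(\ga,\ga')\le4N .
\end{equation}
Call $\ga$ and $\ga'$ \textbf{close} if $\ga=\ga'$ or $j(\ga,\ga')>N/L^2$. Each $\ga$ is close to $O(L^2)$ graphs.

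The graphs $Q_g$ and $Q_{g^{-1}}$ have the same edges. Let $\mathcal E$ consist of all the $P_g$, together with one $Q_g$ for each set $\{g,g^{-1}\}\ne\{e\}$.

\begin{lem}\label{lem:sep}
For $g\ne h$ we have $j(P_g,P_h)\le Nc(g)$, and for all $g,h$ we have $j(P_g,Q_h)\le2r_{\max}$. Of any two members of $\mathcal E$, one has at least $N/8$ edges and loops that are not in the other.
\end{lem}

\begin{proof}
A common edge of $P_g$ and $P_h$ has an endpoint $x$ with $x^{-1}gx=h$. This gives the first bound, and shows that there is no common edge if $g$ is central. The edge $\{x,hx\}$ lies in $P_g$ exactly when $x^2=h^{-1}g$ or $(hx)^2=hg$, which gives the second bound.

We have $e_\ga+r_\ga\ge N/2$ always, and $e_\ga+r_\ga\ge3N/4$ if $c_\ga<1$. The last claim follows for two product graphs, and for two quotient graphs, since these share no edge. It also follows for $P_g$ and $Q_h$ when $h$ is an involution and $g$ is not central. If $h$ is an involution and $g$ is central, the number of common edges is $r(hg)/2\le3N/8$.

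Finally let $h$ have order greater than $2$, so that $Q_h$ has $N$ edges. If $c(g)\ge1/4$, then $P_g$ has at most $7N/8$ edges. Suppose $c(g)<1/4$. If both $Q_h$-edges at the vertex $x^{-1}g$ lie in $P_g$, then $g^{-1}xg=h^{\pm2}x$. This holds for at most $2Nc(g)<N/2$ elements $x$. So at least $N/4$ edges of $Q_h$ are not in $P_g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independent sets of a given size}\label{sec:indep}

Let $\Gamma$ be a graph on $G$ with $e_\Gamma$ edges, maximum degree at most $8$, and set of looped vertices $R$. Let $W$ be an independent set with $|W|\le2$. Choose $B$ uniformly among the independent $s$-sets containing $W$, and let $\beta_s$ be the expected number of vertices that are looped or adjacent to $B$. Counting the ways to extend $B$ by one vertex gives
\begin{equation}\label{eq:prod}
\mathsf P_t:=\P(A_t\text{ is independent}\mid W\subseteq A_t)=\prod_{s=|W|}^{t-1}\Big(1-\frac{\beta_s}{N-s}\Big).
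\end{equation}

Suppose that $|R|\le N/2$ and $s\le N/100$. Let $U$ consist of the vertices outside $R\cup W$ that have no neighbor in $W$. List $B\setminus W$ in random order. Given the other entries, each entry is uniform on a subset of $U$ that omits at most $9s$ vertices. So each vertex of $U$ lies in $B$ with probability $O(s/N)$, and is therefore omitted with probability $O(s/N)$. Repeating this argument with $W$ enlarged by one or two vertices, we obtain
\begin{equation}\label{eq:marg}
\P(J\subseteq B)=\big(1+O(s/N)\big)\prod_{i=0}^{|J|-1}\frac{s-|W|-i}{|U|}
\end{equation}
for every independent $J\subseteq U$ with $|J|\le3$.

The number of neighbors of $B$ outside $R$ is $\sum_{b\in B}\deg b$, with two corrections. One is the number of edges from $B$ to $R$. The other is at most the number of two-edge paths with both ends in $B$. By \eqref{eq:marg},
\begin{equation}\label{eq:beta}
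\beta_s=|R|+\frac{2e_\Gamma s}{N}+O\Big(1+\frac{s(s+|R|)}N\Big).
\end{equation}

\begin{lem}\label{lem:first}
If $N^{1/10}\le t\le2L\sqrt N$, then up to a negligible error
\[
\mathsf P_t=(1+O(\varepsilon))\,e^{-p|R|-p^2e_\Gamma},\qquad
\varepsilon:=\min\Big\{N^{-1/11},\ p(1+\la_t)+\frac{|R|L^3}N\Big\}.
\]
\end{lem}

\begin{proof}
If $p|R|>L^3$, both sides are negligible, since $\mathsf P_t\le(1-|R|/N)^{t-2}$. Otherwise \eqref{eq:beta} gives
\[
\log\Big(1-\frac{\beta_s}{N-s}\Big)=-\frac{|R|}N-\frac{2e_\Gamma s}{N^2}+O\Big(\frac1N+\frac{(s+|R|)^2}{N^2}\Big),
\]
and we sum over $s$.
\end{proof}

For a forbiddance graph, put
\[
\varphi_\ga(t):=\exp\Big(-\frac{r_\ga t}N+\frac{c_\ga t^2}{2N}\Big),\qquad
q_\ga:=e^{-\la_t}\varphi_\ga(t)\le e^{-\la_t/2},
\]
and let $\varepsilon_\ga$ be the value of $\varepsilon$ at $|R|=r_\ga$. Let $\ga\ne\ga'$, and suppose $W$ is independent in the graphs concerned. Lemma~\ref{lem:first} gives
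\begin{equation}\label{eq:pair}
\begin{split}
\E[I_\ga\mid W\subseteq A_t]&=(1+O(\varepsilon_\ga))\,q_\ga,\\
\E[I_\ga I_{\ga'}\mid W\subseteq A_t]&=(1+O(\varepsilon_\ga+\varepsilon_{\ga'}))\,q_\ga q_{\ga'}\,e^{p^2j(\ga,\ga')}.
\end{split}
\end{equation}
At one point we need the next term of the expansion.

\begin{lem}\label{lem:second}
Suppose that $t\asymp\sqrt N$, that $|R|\le N^{1/10}$, and that all but $N^{3/5}$ vertices have degree $4$. Suppose that $W$ consists of two vertices of degree $4$, with exactly one common neighbor and no looped neighbor. If $\Gamma$ has $\tau N$ triangles, then
\[
\log\mathsf P_t=p-p|R|-\frac{e_\Gamma t(t-1)}{N^2}-\frac{(2+\tau)t^3}{N^2}+o(p).
\]
\end{lem}

\begin{proof}
By \eqref{eq:marg}, $\P(v\in B)=s/N+O(1/N)$ for $v\in U$. Hence
\[
\E\sum_{b\in B}\deg b=4s-\sum_v(4-\deg v)\P(v\in B)=\frac{2e_\Gamma s}N+o(1).
\]
There are $(6-3\tau+o(1))N$ two-edge paths with non-adjacent ends, and one of them has both ends in $W$. Edges from $B$ to $R$, and vertices with three neighbors in $B$, contribute $o(1)$ in expectation. Thus
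\[
\beta_s=|R|+2e_\Gamma s/N-1-(6-3\tau)s^2/N+o(1).
\]
Since $\beta_s=4s+O(N^{1/10})$, we have $\log(1-\beta_s/(N-s))=-\beta_s/N-12s^2/N^2+o(1/N)$. Now sum over $s$.
\end{proof}

For larger sets, an upper bound suffices.

\begin{lem}\label{lem:dense}
There is an absolute $\kappa>0$ with the following property. Let $\Gamma$ be a union of one or two forbiddance graphs, with $e_\Gamma+|R|\ge5N/8$. If $m\le N/2$ is large, then $A_m$ is independent with probability at most $\rho e^{-\kappa\la}$.
\end{lem}

\begin{proof}
Take $W=\emptyset$. Always $\beta_s\ge s$, because $\pi_\ga B$ consists of neighbors of $B$. There is an absolute $C$ such that $\beta_s\ge9s/8$ for $C\le s\le N/C$. This is trivial if $|R|>N/2$, and follows from \eqref{eq:beta} otherwise. Since $\rho=\prod_{s<m}(1-s/(N-s))$, equation \eqref{eq:prod} gives $\mathsf P_m/\rho\le\exp(-\sum_{s<m}(\beta_s-s)/N)\le e^{-\kappa\la}$.
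\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large subsets}\label{sec:large}

Here $t=m$. Give $\ga\in\mathcal E$ the weight $k_\ga=-1$ if it is a product graph, $k_\ga=1$ if it is $Q_g$ for an involution $g$, and $k_\ga=2$ otherwise. Then $d(A)=\sum_{\ga\in\mathcal E}k_\ga I_\ga$. Put $\Omega:=\alpha_{-1}+\alpha_1+\alpha_2$. If $T=0$, then $N$ is odd, $r\equiv1$, and
\begin{equation}\label{eq:wallis}
\prod_{i<m}\Big(1-\frac1{N-2i}\Big)\ge\prod_{i=2}^N\Big(1-\frac1i\Big)^{1/2}=N^{-1/2}.
\end{equation}
It follows that $\Omega\ge\rho/\sqrt N$ in every group.

\begin{prop}\label{prop:large}
Theorem~\ref{thm:law} holds when $\la\ge0.95L$.
\end{prop}

\begin{proof}
\emph{Suppose first that $\la\ge L^2$.} Then $\Delta\to0$ and $\Omega\to0$. A graph with $c_\ga=1$ consists of a matching and isolated loops, so
\[
\E I_\ga=\rho\prod_{i<m}\Big(1-\frac{r_\ga}{N-2i}\Big)_+ .
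\]
By Lemma~\ref{lem:sep}, Lemma~\ref{lem:dense} applies to every other member of $\mathcal E$ and to the union of any two members. These events have total probability $O(N^2\rho e^{-\kappa\la})=o(\Omega)$. Also $\alpha_2$ and the non-central terms of $\alpha_{-1}$ add up to $O(N\rho^{3/2})=o(\Omega)$. Therefore
\begin{equation}\label{eq:rare}
\P(d(A)=k)=\alpha_k+o(\Omega)\quad(k=-1,1,2),\qquad \P(d(A)\notin\{-1,0,1,2\})=o(\Omega).
\end{equation}
The same holds for $Y$, which proves (ii).

\emph{Now suppose that $0.95L\le\la\le L^2$.} Put $x:=Ne^{-\la}\le N^{0.05}$, so that $\sigma^2\sim3x$. Let $\alpha_k'$ be the sum of $q_\ga$ over the members of $\mathcal E$ of weight $k$. Since $\rho\sim e^{-\la/2}$ and the product in $\alpha_{-1}$ is $(1+o(1))w_g$ up to a negligible error, we have $\alpha'_k=\alpha_k+o(\Omega)$. The definitions give
\begin{equation}\label{eq:cumul}
\sum_kk\alpha_k'=\mu_+-\mu_-+o(1),\qquad \sum_kk^2\alpha'_k=3x+O(\Delta).
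\end{equation}
In particular $\Omega\lesssim x+\Delta$.

If $\ga'$ has $N/8$ edges and loops outside $\ga$, then $q_{\ga'}e^{p^2j(\ga,\ga')}\le e^{-\la/8}$. Using $e^y-1\le ye^y$, Lemma~\ref{lem:sep}, and \eqref{eq:latin}, we get
\begin{equation}\label{eq:cov}
\sum_{\ga\ne\ga'\in\mathcal E}q_\ga q_{\ga'}\big(e^{p^2j(\ga,\ga')}-1\big)\lesssim\Omega\la e^{-\la/8}=o(\Omega).
\end{equation}
If $\Omega\to0$, then \eqref{eq:pair} and \eqref{eq:cov} give $\sum_{\ga\ne\ga'\in\mathcal E}\E I_\ga I_{\ga'}=o(\Omega)$, and \eqref{eq:rare} follows again.

We may thus assume $\Omega\gtrsim1$. Then $\Delta\gtrsim1$ and $\Omega\lesssim\min\{\Delta^2,N^{0.025}\Delta\}$. Let $M$ be an independent binomial variable with parameters $N$ and $p$, so that $A_M$ contains each element independently. Except with negligible probability, $|M-m|\le m^{2/3}$. In that range each $q_\ga$ changes by a factor $1+O(N^{-1/11})$, up to a negligible error. So \eqref{eq:pair} with $W=\emptyset$ holds for $A_M$, with relative error $O(N^{-1/11})$. As each $I_\ga$ is a decreasing function of the set,
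\[
\E|d_M-d_m|\lesssim N^{-1/11}\Omega=o(\Delta).
\]

The variables $I_\ga(A_M)$ are associated, by Harris's inequality. For associated variables, Newman's inequality \cite{Newman} states that
\[
\Big|\E e^{i\sum\vartheta_\ga I_\ga}-\prod\E e^{i\vartheta_\ga I_\ga}\Big|\le\sum_{\ga\ne\ga'}|\vartheta_\ga\vartheta_{\ga'}|\Cov(I_\ga,I_{\ga'}).
\]
By \eqref{eq:cov}, the covariances add up to $O(N^{-1/11}\Omega^2)+o(\Omega)=o(\Delta^2)$. Taking $\vartheta_\ga=\vartheta k_\ga/\Delta$, we may therefore treat the $I_\ga$ as independent when finding the limit law at scale $\Delta$. Their means tend to $0$ uniformly. If $\Delta\to\infty$, then \eqref{eq:cumul} and the central limit theorem give (i). If $\Delta\asymp1$, the Poisson limit theorem gives (ii), because then $\P(Y\ne0)\asymp1$.
\end{proof}

\begin{rmk}\label{rmk:sum}
There are only $e^{o(N)}$ subsets with $\la<L^2$. Summing \eqref{eq:rare} over the other sizes, the total numbers of MPTQ and MQTP sets are $T\cdot3^{N/2}$ and $\sum_{z\in Z(G)}3^{(N-r(z))/2}$, with errors of smaller order than the sum of these two. With Jensen's inequality, this contains both dominance criteria of \cite{Amit}.
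\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small and medium subsets}\label{sec:medium}

In this section and the next, $m\to\infty$ and $\la\le0.95L$. Put $H:=e^\la\Delta$.

\begin{lem}\label{lem:H}
We have $H\gtrsim m(1+\la)+\la T+\min\{\la,1\}K$ and $\Delta\gtrsim\min\{m,N^{0.025}\}$. Moreover,
\begin{equation}\label{eq:phi}
\sum_\ga\max_{t\le m}|\varphi_\ga(t)-1|\ \le\ \sum_\ga\int_0^m\frac{r_\ga+c_\ga t}N\,\varphi_\ga(t)\,dt\ \lesssim\ H.
\end{equation}
If no subsequence is exceptional, then $m^3K_2/N=o(H^2)$.
\end{lem}

\begin{proof}
We have $(1-w_g)+w_g\la c(g)/2\ge\min\{\la/2,1\}c(g)$, and Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:squares}
m-\la K/2\le\sum_g(1-w_g)\le m.
\end{equation}
Also $e^\la\sigma\asymp\sqrt{Ne^\la}$ when $\la\gtrsim1$. The lower bounds on $H$ and $\Delta$ follow.

For \eqref{eq:phi}, put $a=mr_\ga/N$ and $b=\la c_\ga/2$. It suffices to show that
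\[
\int_0^1(a+2by)e^{-ay+by^2}dy\ \lesssim\ 1-e^{-a}+e^{-a}(e^b-1).
\]
If $a\ge2b$, the integrand is at most $2ae^{-ay/2}$. If $a<2b\le2$, both sides have order $b$. In the remaining case the exponent equals $(b-a)y-by(1-y)$, so the integral is $O(1+e^{b-a})$, while the right side is $1+e^{b-a}(1-2e^{-b})$.

Finally, if $\la\to\infty$, then $H^2\gtrsim K\sqrt Ne^{\la/2}$ and $m^3K_2/N\le\la^{3/2}K\sqrt N$. If $\la=O(1)$, put $y=mK/N$. Then $H\gtrsim m(1+y)$, so
\[
\frac{m^3K_2}{NH^2}\lesssim\frac{K_2}K\cdot\frac y{(1+y)^2},
\]
which tends to $0$ unless some subsequence is exceptional.
\end{proof}

In particular $\Delta\to\infty$, so only part (i) of Theorem~\ref{thm:law} is at issue. We assume its hypotheses until the end of Section~\ref{sec:clt}.

\subsection{Small subsets}
The next lemma also holds for bounded $m$, as long as $N\to\infty$.

\begin{lem}\label{lem:small}
Let $m\le N^{0.24}$, and draw $x_1,\dots,x_m$ independently and uniformly from $G$. Let $S$ be the number of distinct squares $x_i^2$. Let $J$ and $C$ count the pairs $i<j$ with $(x_ix_j^{-1})^2=e$ and with $x_ix_j=x_jx_i$, respectively. With probability $1-o(1)$, the $x_i$ are distinct and
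\[
d(\{x_1,\dots,x_m\})=S-1+J-C.
\]
\end{lem}

\begin{proof}
An equation $x_ix_j=x_kx_l$ or $x_ix_j^{-1}=x_kx_l^{-1}$ in which some index occurs just once has probability $1/N$. As $m^4=o(N)$, with probability $1-o(1)$ none of these holds and the $x_i$ are distinct. There are then $m(m-1)-C+S$ products and $m(m-1)-J+1$ quotients.
\end{proof}

In this range $\la\to0$ and $\sigma=o(m)=o(\Delta)$. We have
\[
\E S=\sum_g(1-w_g)+O(1),\qquad \E J=\binom m2\frac{T+1}N,\qquad \E C=\binom m2\frac KN .
\]
So $\E(S+J)=\mu_++o(\Delta)$ and $\E C=\mu_-+o(\Delta)$. The Efron--Stein inequality gives $\Var S\le m$. Expanding the squares gives $\Var J\le\E J$ and $\Var C\le\E C+m^3K_2/N$. All three variances are $o(\Delta^2)$, which proves Theorem~\ref{thm:law} for $m\le N^{0.24}$.

\subsection{A martingale for $d(A)$}
From now on $m>N^{0.24}$, so $\Delta\gtrsim N^{0.025}$. Sums over $t$ run over $t_0\le t<m$, where $t_0:=\lceil N^{1/10}\rceil$. Note that $t_0^2=o(H)$, and that $p^2j(\ga,\ga')=o(1)$ unless $\ga$ and $\ga'$ are close.

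For $x\in G$, put
\[
W_{\ga,x}:=\{\pi_\ga x,\pi_\ga^{-1}x\}\setminus\{x\},\qquad Z_{\ga,x}:=I_\ga(A_t)\,\one[W_{\ga,x}\subseteq A_t].
\]
The \textbf{type} of $(\ga,x)$ is $|W_{\ga,x}|$. It is $0$, $1$, or $2$ according as the cycle of $\pi_\ga$ through $x$ has length $1$, $2$, or more. Define
\[
u_t(x):=\sum_\ga s_\ga I_\ga(A_t)\big(\one[\pi_\ga x\in A_t]+\one[\pi_\ga^{-1}x\in A_t]\big),\qquad
v_t(x):=\sum_\ga\pm s_\ga Z_{\ga,x},
\]
where the minus sign is taken for type $0$. Adding $x$ destroys independence exactly when $x$ is looped or has a neighbor in $A_t$. By inclusion--exclusion,
\[
d_{t+1}-d_t=-u_t(a_{t+1})+v_t(a_{t+1}).
\]
Every term of $u_t$ and $v_t$ vanishes on $A_t$, and $\sum_xu_t(x)=2td_t$. Hence
\[
\xi_t:=u_t(a_{t+1})-\frac{2td_t}{N-t}
\]
is a martingale difference. With $\Lambda_t:=\prod_{s<t}(1-2s/(N-s))^{-1}\sim e^{\la_t}$, we obtain
\begin{equation}\label{eq:decomp}
\Lambda_md_m=\Lambda_{t_0}d_{t_0}+\sum_t\Lambda_{t+1}v_t(a_{t+1})-\sum_t\Lambda_{t+1}\xi_t .
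\end{equation}
The first term is $O(t_0^2)=o(H)$. The second produces the drift.

\begin{lem}\label{lem:drift}
We have $\sum_t\Lambda_{t+1}v_t(a_{t+1})=e^\la(\mu_+-\mu_-)+o(H)$ in $L^2$. Every partial sum has $L^2$ norm $O(H)$.
\end{lem}

\begin{proof}
\emph{The mean.} If $x$ lies on a $3$-cycle, then $Z_{\ga,x}=0$. Otherwise $W_{\ga,x}$ is independent, and \eqref{eq:pair} gives $\Lambda_{t+1}\E Z_{\ga,x}\sim p^i\varphi_\ga(t)$ for type $i$. Unless it is negligible, $\varphi_\ga$ varies by a factor $1+o(1)$ on unit intervals. So by \eqref{eq:phi}, types $0$ and $1$ contribute $O(H)$ in absolute value, and their signed contribution is
\[
\sum_\ga s_\ga\int_{t_0}^m\frac{c_\ga t-r_\ga}N\varphi_\ga(t)\,dt+o(H)=\sum_\ga s_\ga(\varphi_\ga(m)-1)+o(H).
\]
This accounts for all of $e^\la(\mu_+-\mu_-)$ except the term with $T_3$.

Type $2$ contributes $O(m^3(N+H)/N^2)=O(H)$ in absolute value, and replacing each $\varphi_\ga$ by $1$ costs $o(H)$. It remains to count the pairs $(\ga,x)$ with $x$ on a cycle of length at least $4$. Each family has $N^2$ pairs. Of these, $(K+T+1)N$ in total lie on cycles of length at most $2$. The quotient family has $T_3N$ pairs on $3$-cycles. The product family has at most $Nr_{\max}$, since $\pi^3x=x$ in $P_g$ means that $(xg)^2=g^3$. So the signed contribution is
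\[
-\frac{T_3m^3}{3N^2}+O(\la^{3/2}\sqrt K)+o(H).
\]
Here $\la^3K\lesssim L^3H=o(H^2)$, as required.

\emph{The fluctuations.} Fix a family and a type $i$. Let $v_t^*(x)$ be the sum of the corresponding $Z_{\ga,x}$. Let $\bar v_t$ be the mean of $v_t^*(a_{t+1})$ given $A_t$, and let $b_t:=\E\bar v_t$. We have just seen that $\sum_t\Lambda_tb_t\lesssim H$. By orthogonality of martingale differences and the triangle inequality, it suffices to prove
\begin{equation}\label{eq:two}
\sum_t\Lambda_t^2\,\E v_t^*(a_{t+1})^2=o(H^2),\qquad \sum_t\Lambda_t(\Var\bar v_t)^{1/2}=o(H).
\end{equation}
Write $W=W_{\ga,x}$ and $W'=W_{\ga',x'}$. If $\ga$ and $\ga'$ are not close, then
\begin{equation}\label{eq:ZZ}
\E Z_{\ga,x}Z_{\ga',x'}\le(1+o(1))\,p^{|W\cup W'|}q_\ga q_{\ga'} .
\end{equation}
Let $\psi(x)$ be the sum of $\max_{t\le m}\varphi_\ga(t)$ over the $\ga$ with $\pi_\ga^2x=x$. By \eqref{eq:phi}, $\psi(x)\le Nc(x)+T+O(H)$. So Lemma~\ref{lem:H} gives
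\[
D:=\frac{m^3}{N^3}\sum_x\psi(x)^2\lesssim\frac{m^3K_2}N+\frac{(\la T)^2}m+\frac{m^3H^2}{N^2}=o(H^2).
\]

For the first estimate in \eqref{eq:two} we have $x=x'$. Given $(\ga,x)$, only $O(L^2)$ graphs $\ga'$ are close to $\ga$ or have $W'\cap W\ne\emptyset$. In type $0$ there is only one $\ga$ for each $x$. Using \eqref{eq:ZZ} for the other pairs, the sum is at most a constant times
\[
L^2e^\la H+D+m(m/N)^4(N+H)^2=o(H^2).
\]

For the second estimate, expand the variance of $\bar v_t=(N-t)^{-1}\sum Z_{\ga,x}$ and bound the square root of each of the following parts separately. In (b)--(e), $\ga$ and $\ga'$ are not close.
\begin{enumerate}[(a)]
\item \emph{Close pairs.} Unless $q_\ga$ is negligible, $\sum_xZ_{\ga,x}\le\max\{t,r_\ga\}\le NL^3/t$. So this part of the variance is $O(L^5b_t/t)$. By Cauchy--Schwarz it contributes $O(L^3\sqrt{He^\la})=O(L^3H/\sqrt\Delta)$.
\item \emph{Disjoint $W,W'$.} By \eqref{eq:ZZ}, this part is at most $o(b_t^2)$. It contributes $o(H)$.
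\item \emph{Type $1$ with $W=W'$.} This part is $O(\Lambda_t^{-2}pN^{-2}\sum_x\psi(x)^2)$. It contributes $O(\sqrt D)$.
\item \emph{Type $2$ with $|W\cap W'|=1$.} For each $\ga,\ga'$ there are $O(N)$ choices of $x,x'$. The contribution is $O(m^{5/2}(N+H)/N^2)=O(\la\sqrt m)+o(H)$.
\item \emph{Type $2$ with $W=W'$.} Here $y=\pi_\ga^{-1}x$ satisfies $\pi_\ga^2y=\pi_{\ga'}^{\pm2}y$. For $P_g,P_h$ this says that $y$ commutes with $gh^{\mp1}$, and for $Q_g,Q_h$ it says that $g^2=h^{\pm2}$. By Lemma~\ref{lem:group}, it holds for a proportion at most $2K/N$ of the triples $(\ga,\ga',y)$. By \eqref{eq:phi}, the contribution is at most a constant times
\[
m^2N^{-3/2}(NK+NH+H^2)^{1/2}\lesssim\la\sqrt{K+H}+o(H).
\]
\end{enumerate}
Each contribution is $o(H)$, by Lemma~\ref{lem:H}.
\end{proof}

We turn to the last term of \eqref{eq:decomp}. Let $V_t:=\E[\xi_t^2\mid A_t]$. Put
\[
\ga_1(x,a)=P_{xa},\quad \ga_2(x,a)=P_{ax},\quad \ga_3(x,a)=Q_{xa^{-1}},\quad \ga_4(x,a)=Q_{ax^{-1}}.
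\]
Then
\begin{equation}\label{eq:slots}
u_t=-u^{(1)}-u^{(2)}+u^{(3)}+u^{(4)},\qquad u^{(i)}(x):=\sum_{a\in A_t}I_{\ga_i(x,a)}(A_t).
\end{equation}
When either argument is fixed, $\ga_i$ is a bijection from $G$ to a family.

\begin{lem}\label{lem:V}
Let $x$ be uniform in $G$ and independent of $A_t$. Then $\Var u^{(i)}(x)$ and $\E V_t$ are $O(pe^{-\la_t}(N+H))$. If $\la\to0$, they are $o(t)$.
\end{lem}

\begin{proof}
Since $\E V_t\lesssim\sum_i\Var u^{(i)}(x)$, it suffices to bound the latter. Let $F$ be the sum of $\E I_\ga$ over the relevant family, so that $F\lesssim e^{-\la_t}(N+H)$ and $F\lesssim Ne^{-\la_t/2}$. Then $\E u^{(i)}(x)=pF$. Apply \eqref{eq:pair} and \eqref{eq:latin}, using $I_\ga I_{\ga'}\le I_\ga$ for close pairs. This gives
\[
\E\big[u^{(i)}(x)(u^{(i)}(x)-1)\big]\le\frac{t(t-1)}{N(N-1)}\Big(F^2+O\big(p(1+\la_t)F^2+L^3F\big)\Big).
\]
Therefore
\[
\Var u^{(i)}(x)\le pF\Big(1-\frac FN+O\big(\la_t(1+\la_t)e^{-\la_t/2}\big)+o(1)\Big).
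\]
If $\la\to0$, then $F\sim N$ by \eqref{eq:pair} and \eqref{eq:latin}. Both claims follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:law}}\label{sec:clt}

It remains to find the limit law of $\sum_t\Lambda_{t+1}\xi_t/H$. By Lemma~\ref{lem:V}, the variance of the sum is $O((e^\la-1)(N+H))$, and it is $o(m^2)$ if $\la\to0$. Also $e^\la H=o(H^2)$, and $\sigma=o(\Delta)$ if $\la\to0$. So the sum is $o(H)$ in $L^2$ whenever $\sigma=o(\Delta)$, and the theorem follows in that case.

We may therefore assume $\sigma\asymp\Delta$. Then $\la\gtrsim1$ and $H\asymp\sqrt{Ne^\la}$. Fix a large constant $\omega$. The terms with $t<m/\omega$ or $\la_t<\la-\omega$ have total variance $O((\omega^{-2}+e^{-\omega})H^2)$. So it suffices to treat the other values of $t$ and then let $\omega\to\infty$. All estimates below are uniform in these $t$. With $q:=e^{-\la_t}$, we have
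\begin{equation}\label{eq:bulk}
t\gtrsim\sqrt N,\qquad Nq\ge N^{0.05},\qquad K+T+\sum_\ga|\varphi_\ga(t)-1|\lesssim H\asymp\sqrt{N/q}.
\end{equation}

Norms and inner products are taken with respect to the uniform probability measure, and $\bar u_t$ is $u_t$ minus its mean $2pd_t$. The partial sums in \eqref{eq:decomp} show that $\E d_t^2\lesssim q^2H^2\asymp Nq$. Hence $p^2\E d_t^2=o(tq)$. Up to errors that are $o(tq)$ in $L^1$, the quantities $V_t$, $\|u_t\|^2$, and $\|\bar u_t\|^2$ therefore agree.

\begin{lem}\label{lem:mean}
We have $\E\|u_t\|^2=6tq(1-q)+o(tq)$.
\end{lem}

\begin{proof}
Expand the square using \eqref{eq:slots}. A term involves $a,b\in A_t$ and the graphs $\ga=\ga_i(x,a)$ and $\ga'=\ga_{i'}(x,b)$.

\emph{Terms with $a=b$.} Each pair $(i,i')$ contributes $\pm t$ times the average over $x,a$ of $\E[I_\ga I_{\ga'}\mid a\in A_t]$. By \eqref{eq:pair} and \eqref{eq:bulk}, any proportion $o(1)$ of the pairs $(x,a)$ contributes $o(q)$ to this average. If $i=i'$ or $\{i,i'\}=\{3,4\}$, the two indicators coincide, and the average is $q+o(q)$. For the other ten choices, Lemma~\ref{lem:sep} and \eqref{eq:bulk} show that the graphs are typically not close, so the average is $q^2+o(q)$. Two of these ten have sign $+$ and eight have sign $-$. The total is $6tq(1-q)+o(tq)$.

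\emph{Terms with $a\ne b$.} We show that these add up to $o(tq)$. For fixed $(i,i')$ they contribute
\begin{equation}\label{eq:off}
\pm\frac{t(t-1)}{N(N-1)}\sum_{\ga,\ga'}\frac1N\sum_x\one[a\ne b]\ \E[I_\ga I_{\ga'}\mid a,b\in A_t],
\end{equation}
where $a$ and $b$ are determined by $x,\ga,\ga'$. Replace every summand by $q_\ga q_{\ga'}$. After summing over $(i,i')$, the result is $O(p^2(\sum_\ga s_\ga q_\ga)^2)=O(p^2q^2H^2)=o(tq)$. The replacement has the following costs.
\begin{itemize}
\item Close pairs cost $O(p^2L^2Nq)=o(tq)$.
\item Consider triples for which $a=b$ or $\{a,b\}$ is not independent in $\ga$. For a given $\ga$, the Latin property leaves $O(N(1+r_\ga))$ choices of $(x,\ga')$. As $q_\ga q_{\ga'}\le q$, these cost $O(p^2Nq)$. The same holds with $\ga'$ in place of $\ga$.
\item For the other triples, \eqref{eq:pair} has relative error $O(p(1+\la_t)+(r_\ga+r_{\ga'})L^3/N+p^2j(\ga,\ga'))$. By \eqref{eq:latin}, the last two terms cost $O(p^2L^3Nq)=o(tq)$. The first costs $O(tq\cdot\la_t(1+\la_t)e^{-\la_t})$.
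\end{itemize}
This finishes the proof if $\la\to\infty$.

Suppose that $\la\asymp1$, so that $K+T\lesssim\sqrt N$. Let $\ga$ have $\tau_\ga N$ triangles, and put
\[
\tilde q_\ga:=\exp\Big(-pr_\ga-\frac{e_\ga t(t-1)}{N^2}-\frac{(1+\tau_\ga)t^3}{N^2}\Big)=q_\ga+O\Big(p+\frac{r_\ga}N\Big).
\]
Replace the summands in \eqref{eq:off} by $e^p\tilde q_\ga\tilde q_{\ga'}$ instead. Since $\sum_\ga s_\ga\tilde q_\ga=O(\sqrt N)$, the result is still $o(t)$. It now suffices to improve the error $O(p)$ to $o(p)$ for all but a proportion $o(1)$ of the triples. We do this by applying Lemma~\ref{lem:second} to $\ga\cup\ga'$ and $W=\{a,b\}$.

Choose $x,a,b$ independently and uniformly. Then $x,\ga,\ga'$ are also independent and uniform. By the Latin property, the expected numbers of loops, of common edges, and of triangles using edges of both graphs are $O(1)$. The expected number of vertices of degree less than $4$ is $O(\sqrt N)$. With probability $1-o(1)$, the vertices $a,b$ are distinct and non-adjacent, have degree $4$, and have no looped neighbor. If their only common neighbor is $x$, Lemma~\ref{lem:second} gives the value $e^p\tilde q_\ga\tilde q_{\ga'}+o(p)$.

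To check this last condition, note that the $\ga'$-neighbors of $a$ are among
\[
bx^{-1}a,\quad xb^{-1}a,\quad a^{-1}xb,\quad xba^{-1},\quad a^{-1}bx,\quad bxa^{-1}.
\]
The $\ga$-neighbors of $b$ are among the six words obtained by exchanging $a$ and $b$. The twelve words are formally distinct. Consider an equation between two of them. If some letter has opposite exponents on the two sides, there are at most $r_{\max}$ solutions for that letter. Otherwise the equation says that a product of three independent uniform elements equals a nontrivial rearrangement of itself. This amounts to two independent uniform elements commuting, and has probability $K/N$.

The second $\ga$-neighbor of $a$ depends only on $x$ and $a$. So it is a $\ga$-neighbor of $b$ with probability $O(1/N)$, and the same holds with the roles exchanged. It equals the second $\ga'$-neighbor of $b$ with probability at most $(K+r_{\max})/N$, because $\pi_{\ga'}^{\pm2}x$ takes a given value for at most $Nc(x)+r_{\max}$ graphs $\ga'$. All these probabilities are $o(1)$.
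\end{proof}

Next we show that $V_t$ is concentrated. The argument bounds an operator norm of the second differences of $d$, in the spirit of Chatterjee's second order Poincar\'e inequalities \cite{Chatterjee}. We use the following consequence of the spectral gap of the Bernoulli--Laplace chain \cite{DS}. If $B$ is a uniform $(t-1)$-subset of a finite set and $z$ is uniform outside $B$, then any function $F$ satisfies
\begin{equation}\label{eq:poincare}
\Var F(B\cup\{z\})\le t\,\E_B\Var_zF(B\cup\{z\}).
\end{equation}

\begin{lem}\label{lem:conc}
We have $\E|V_t-6tq(1-q)|=o(tq)$.
\end{lem}

\begin{proof}
Let $\Psi:=(\|\bar u_t\|^2+tq)^{1/2}$. By Lemma~\ref{lem:mean}, it suffices to show that $\Var\Psi=o(tq)$. Write $A_t=B\cup\{z\}$, and let $h_z$ be the change in $\bar u$ when $z$ is added to $B$. By Taylor's formula, $\Psi$ changes by $\langle y,h_z\rangle+O(\|h_z\|^2/\sqrt{tq})$. Here $y$ depends only on $B$, has mean zero, and has norm at most $1$. By \eqref{eq:poincare}, it suffices to prove
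\begin{equation}\label{eq:hz}
\E\Var_z\langle y,h_z\rangle=o(q),\qquad \E\|h_z\|^4=o(tq^2).
\end{equation}
We may do so for each $u^{(i)}$ separately.

Let $f$ be the function $\ga\mapsto I_\ga(B)$ on the relevant family. Define operators by
\[
(U_af)(x):=f(\ga_i(x,a))-\frac1N\sum_\ga f(\ga),\qquad M_i:=\sum_{a\in B}U_a .
\]
Each $U_a$ has norm at most $1$, and their average over $a\in G$ is $0$. As in the Alon--Roichman theorem, the matrix Bernstein inequality \cite{Tropp} gives $\|M_i\|^2\lesssim tL$ except with probability $O(N^{-50})$. To apply it, sample independently and condition on distinctness, which has probability at least $1/N$. We ignore the exceptional event, since all our variables are $O(N^4)$.

If $\delta_z(\ga):=I_\ga(B)-I_\ga(B\cup\{z\})$, then
\[
h_z=U_zf-U_z\delta_z-M_i\delta_z .
\]
As before, we can write
\[
\delta_z(\ga)=f(\ga)\one[\pi_\ga z\in B]+f(\ga)\one[\pi_\ga^{-1}z\in B]+\delta_z'(\ga),\qquad |\delta_z'(\ga)|=Z_{\ga,z}(B).
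\]
By \eqref{eq:pair}, \eqref{eq:bulk}, and Lemma~\ref{lem:V},
\begin{gather*}
\E\|f\|^4\lesssim q^2,\qquad N\E\|\delta_z'\|^2\lesssim\sqrt q+pqH+\la q\lesssim L\sqrt q,\\
N\E\|\delta_z\|^2\lesssim tq+\sqrt q,\qquad N^2\E\|\delta_z\|^4\lesssim(tq)^2+tq+\sqrt q .
\end{gather*}
Hence $\E\|h_z\|^4\lesssim L^4(q^2+q/t+\sqrt q/N)=o(tq^2)$, which is the second estimate in \eqref{eq:hz}.

For the first estimate, $U_z\delta_z$ and $M_i\delta_z'$ have mean square norm $o(q)$. For either choice of sign there is an index $i'$ such that the function
\[
z\mapsto\big\langle y,\,M_i(f\cdot\one[\pi_\ga^{\pm1}z\in B])\big\rangle
\]
differs by a constant from $N^{-1}M_{i'}(f\cdot M_i^*y)$. Its variance is therefore $O(t^2L^2/N^2)=o(q)$.

There remains $\langle y,U_zf\rangle$. Its mean square over $z$ is at most the squared operator norm of the kernel $f(\ga_i(x,z))-\beta$, for any constant $\beta$. If $\la\to\infty$, take $\beta=0$. The operator norm is then the mean of $f$, which is $\|f\|^2$, and $\E\|f\|^4=o(q)$. If $\la\asymp1$, take $\beta=q$. The fourth power of the operator norm is at most the average over $x_1,x_2,z_1,z_2$ of
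\[
\prod_{k,l\in\{1,2\}}\big(f(\ga_i(x_k,z_l))-q\big).
\]
These four graphs are uniform and pairwise independent. So typically no two are close, and each has $\varphi_\ga=1+o(1)$. By Lemma~\ref{lem:first}, the product of any $k$ of the four indicators then has mean $q^k+o(1)$. So the average has expectation $o(1)$, as required.
\end{proof}

\begin{lem}\label{lem:lind}
For every $\eta>0$, we have $\E\big[\xi_t^2\,\one[|\xi_t|>\eta\sqrt{Nq}]\big]=o(tq)$.
\end{lem}

\begin{proof}
\emph{Suppose that $\la\to\infty$.} Split $a_1,\dots,a_t$ into $\lceil\la\rceil$ nearly equal blocks. For a block $B$, the corresponding part of $u^{(i)}(x)$ is at most $\sum_{a\in B}I_{\ga_i(x,a)}(A_t\setminus B)$. Given $A_t\setminus B$, this is hypergeometric, with a mean that does not depend on $x$. Removing a block changes $\la_t$ by $O(1)$, so that mean has expectation $O(|B|q)$. Chernoff's bound gives
\[
\E\max_xu^{(i)}(x)\lesssim tq+\la L=o(\sqrt{Nq}).
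\]
Now $|\xi_t|\le2\max_x|u_t(x)|$, and $V_t/(tq)$ is uniformly integrable by Lemma~\ref{lem:conc}. The claim follows.

\emph{Suppose that $\la\asymp1$.} It suffices to show that $\E\xi_t^4=o(N^{3/2})$. Condition on $a_{t+1}=x$, so that $A_t$ is uniform in $G\setminus\{x\}$. By \eqref{eq:pair} and \eqref{eq:bulk}, $u^{(i)}(x)$ has conditional mean $tq+O(1)$. Let $F$ be its deviation from that mean. The signs in \eqref{eq:slots} add up to $0$, so it is enough to show that $\E F^4=o(N^{3/2})$ on average over $x$.

Let $h$ be the change in $u^{(i)}(x)$ when the last element $z$ is added to the set $B$ of the others. Applying \eqref{eq:poincare} to $F$ and to $F^2$ gives
\[
\E F^4\le(t\E h^2)^2+8t(\E F^4)^{1/2}(\E h^4)^{1/2},
\]
so $\E F^4\lesssim t^2\E h^4$. By the Latin property, the maps $\chi_\pm(a):=\pi_{\ga_i(x,a)}^{\pm1}z$ are permutations of $G$, and
\[
|h|\le2+|B\cap\chi_+^{-1}B|+|B\cap\chi_-^{-1}B|.
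\]
If a permutation $\chi$ has $n$ fixed points, then $\E|B\cap\chi^{-1}B|^4\lesssim1+(pn)^4$. Indeed, the fixed points contribute a hypergeometric variable. The other pairs $\{a,\chi a\}$ split into three matchings, and the number of edges of a matching inside $B$ has $k$th factorial moment $O((Np^2)^k)$.

Since $z\ne x$, a fixed point of $\chi_\pm$ corresponds to a graph with $\pi_\ga^{\pm2}x=z$. In the product family there are $Nc(x)$ such graphs if $z$ is conjugate to $x$, and none otherwise. In the quotient family there are $r(xz^{-1})$. Averaging over $x$ and $z$, we find
\[
\E h^4\lesssim1+\sum_xc(x)^3+N^{-3}\sum_gr(g)^4\le1+K_2+K^2/N.
\]
Here $K\lesssim\sqrt N$, and Lemma~\ref{lem:H} gives $K_2=o(\sqrt N)$. Thus $\E F^4=o(N^{3/2})$.
\end{proof}

Lemmas~\ref{lem:conc} and~\ref{lem:lind} are the conditional variance and Lindeberg hypotheses of the martingale central limit theorem \cite[Corollary 3.1]{HH}. Since
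\[
\sum_t\Lambda_{t+1}^2\cdot6te^{-\la_t}(1-e^{-\la_t})\sim3N(e^\la-1-\la)=(e^\la\sigma)^2,
\]
the last sum in \eqref{eq:decomp}, divided by $e^\la\sigma$, is asymptotically standard normal. With Lemma~\ref{lem:drift}, this completes the proof of Theorem~\ref{thm:law}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjecture~\ref{conj} for large groups and other applications}\label{sec:apps}

To prove dominance at every size, we rule out a sequence of counterexamples with $N\to\infty$. We may assume that $m$ is constant, where Lemma~\ref{lem:small} applies, or that $m\to\infty$, where Theorem~\ref{thm:law} applies.

\subsection{The constant $\theta_*$}
Note that $\E\sgn Y_{\theta,x}$ is strictly increasing in $\theta$.

\begin{lem}\label{lem:theta}
We have $1/6\le\theta_*\le2/3$.
\end{lem}

\begin{proof}
Write $Y_{\theta,x}=J+2B-C$ with $J,B,C$ as in its definition. For $\theta=1/6$ and $x=1/4$,
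\begin{align*}
\P(Y_{\theta,x}<0)&\ge\P(J=B=0,\ C\ge1)=e^{-5/24}(1-e^{-1/4})>0.179,\\
\P(Y_{\theta,x}>0)&\le1-e^{-5/24}-\P(J=1,\ B=0,\ C\ge1)<0.174 .
\end{align*}
This proves the lower bound.

Now let $\theta=2/3$. If $x\le16/9$, then $J+B$ has mean at least $x$. So $\E\sgn(J+B-C)\ge0$, and the second copy of $B$ makes the inequality strict.

If $x>16/9$, then $J$ has mean at least $8/9$. Thus $p_1:=\P(J\ge1)>0.58$ and $p_2:=\P(J\ge2)>0.22$. Condition on $B+C=n$, so that $B$ is binomial with parameters $n$ and $1/3$. Put $l=\lfloor n/3\rfloor$, $b_n=\P(B=l)$, and $g_n=\E\sgn(3B-n)$. For $n=3l$, define $z$ by $\P(B<l)+zb_{3l}=1/2$. Then $z=1/2$ if $l=0$, and Jogdeo and Samuels \cite{JS} proved that $1/3<z<1/2$ if $l\ge1$. Adding one trial at a time gives
\[
g_{3l}=(2z-1)b_{3l},\qquad g_{3l+1}=(2z-\tfrac43)b_{3l},\qquad g_{3l+2}=g_{3l+1}+\tfrac23b_{3l+1}.
\]
We have $g_1=-b_1/2$, $b_{3l+1}\ge\frac89b_{3l}$ for $l\ge1$, and $b_{3l+2}\ge\frac23b_{3l+1}$. Hence $g_n/b_n$ is at least $-1/3$, $-3/4$, and $-1/8$ in the three residue classes. Adding $J$ raises the expected sign by at least $p_1b_n$, $(p_1+p_2)b_n$, and $p_2b_n$ respectively. The result is positive for every $n$.
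\end{proof}

\subsection{Product-dominant groups}

\begin{prop}\label{prop:crit}
Suppose that $m\to\infty$, that $m\le N/2$, and that no subsequence is exceptional. Suppose that $T/\sqrt N\to\theta$ and $K/T\to\kappa$, where either $\theta=\infty$ and $\kappa<1$, or $\theta>\theta_*$ and $\kappa=0$. Then eventually $G$ is product-dominant at size $m$.
\end{prop}

\begin{proof}
Suppose that $\Delta\to\infty$. By Theorem~\ref{thm:law}(i), it suffices to show that $\mu_+-\mu_-\gtrsim\Delta$. With $E:=T(e^{\la/2}-1)$, we have
\[
e^\la\mu_+=E+\sum_g(1-w_g),\qquad e^\la\mu_-\le(\kappa+o(1))E+\tfrac13\la^{3/2}\sqrt N,\qquad e^\la\sigma\lesssim E.
\]
The term $\la^{3/2}\sqrt N$ is $o(E)$ unless $\theta<\infty$ and $\la\asymp1$. In that case $\sum_g(1-w_g)\sim\sqrt{\la N}$ by \eqref{eq:squares}. As $\theta>1/6$, it is enough that $2\sqrt\la(\la-3)<e^{\la/2}-1$. This is clear for $\la\le3$. For $\la>3$, the function $2\sqrt\la(\la-3)e^{-\la/2}$ is largest at $\la=3+\sqrt6$, where it is less than $0.76<1-e^{-3/2}$.

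Suppose that $\Delta=O(1)$, and put $x=N\rho^2$. By convexity, $\rho^{2-c}\le\rho^2+c\rho$ for $0\le c\le1$. Hence $\alpha_{-1}\le x+(\kappa+o(1))\alpha_1$. If $\alpha_1\to0$, then $x=O(\alpha_1^2)$, so $\P(Y>0)\sim\alpha_1$ and $\P(Y<0)\le(\kappa+o(1))\alpha_1$. Otherwise $\alpha_1\to a\in(0,\infty)$ and $x\to(a/\theta)^2$. The limit of $Y$ then stochastically dominates $\Po(a)-\Po(\kappa a)$ if $\theta=\infty$, and $Y_{\theta,(a/\theta)^2}$ if $\theta<\infty$. Both have positive expected sign. In each case Theorem~\ref{thm:law}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dih}]
Let $G=X\rtimes C_2$ with $|X|=n$, and let $X$ have $i\le n/2$ elements of order at most $2$. Then $T=n+i-1$ and $K=(n+3i)/2$, so $(T+1)/K\ge6/5$. If $m\to\infty$, then $mK/N\to\infty$, and Proposition~\ref{prop:crit} applies.

Let $m\ge2$ be fixed, and use Lemma~\ref{lem:small}. Suppose the sample has $k$ elements in $X$, of which $k_1$ have nontrivial square and $k_0=k-k_1$ do not. A pair outside $X$ contributes $0$ to $J-C$. A pair inside $X$ contributes $-1$ if its squares differ, and $0$ otherwise. A mixed pair contributes $1$ if its element of $X$ has nontrivial square, and $0$ otherwise. So $S-1+J-C=0$ if $k_1=0$, and in general
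\[
S-1+J-C\ \ge\ S-1+k_1(m-k-k_0)-\binom{k_1}2 .
\]
If $k_1\ge1$ and $k\le(m+1)/2$, then $S\ge2$ and $m-k-k_0\ge k_1-1$, so this is positive.

Let $\ell\ge2$ be the number of squares in $X$. The probability of a given $k$ together with $k_1\ge1$ is
\[
P(k)=2^{-m}\binom mk(1-\ell^{-k}).
\]
Pair each $k>(m+1)/2$ with $k'=m+1-k$. Since $k'\binom m{k'}=k\binom mk$ and $(1-\ell^{-k})/k$ is decreasing, we have $P(k')\ge P(k)$. Moreover $P(1)-P(m)\ge2^{-m}(1-1/\ell)^2$. Therefore $\P(d>0)-\P(d<0)\ge2^{-m-2}-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The bounds on $\theta_*$ are Lemma~\ref{lem:theta}. For (i) with $m$ fixed, Lemma~\ref{lem:group} shows that $S=m$ and $J=C=0$ with probability $1-o(1)$, so that $d=m-1>0$. For $m\to\infty$, apply Proposition~\ref{prop:crit}.

For (ii), choose $\theta$ strictly between $\limsup T/\sqrt N$ and $\theta_*$, and then $x>0$ with $\E\sgn Y_{\theta,x}\le0$. Choose $m$ so that $Ne^{-\la}\to x$. Then $\Delta=O(1)$ and $\alpha_2\to x/2$. Also $\alpha_{-1}\to x$, by \eqref{eq:squares} and the bound $\alpha_{-1}\le N\rho^2+K\rho$. Along any subsequence with $T/\sqrt N\to\theta'$, the variable $d(A)$ converges in law to $Y_{\theta',x}$. Its expected sign is negative, since $\theta'<\theta$.
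\end{proof}

The next result uses the classification of finite simple groups. Some of them, such as $\mathrm{PSL}_3(q)$, have $T\asymp\sqrt N$, so the bound on $\theta_*$ is needed.

\begin{thm}\label{thm:simple}
All sufficiently large symmetric groups and non-abelian finite simple groups are product-dominant at every size $2\le m\le N/2$.
\end{thm}

\begin{proof}
Almost simple groups satisfy $K\le N^{0.41}$, by Fulman and Guralnick \cite{FG}. So it suffices to show that $\liminf T/\sqrt N\ge0.7$.

For alternating and symmetric groups of degree $n$, take $4\le f\le7$ with $f\equiv n\pmod4$. The involutions with $f$ fixed points are even, and by Stirling's formula their number has order $n^{f/2-1/4}\sqrt{n!}$. For a group of Lie type over $\mathbb F_q$ of untwisted rank $l$, other than a linear or unitary group, the known orders of involution centralizers give $T\gtrsim q^{l/6}\sqrt N$; see \cite[Section 4]{LS}. In these cases $T/\sqrt N\to\infty$.

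It remains to treat $\mathrm{PSL}^\pm_n(q)$, where the minus sign denotes the unitary group. Put $u_j:=\prod_{i\le j}(1-(\pm q)^{-i})$, so that $|\GL_j^\pm|=q^{j^2}u_j$ and $|\mathrm{SL}_n^\pm|=q^{n^2-1}u_n/u_1$. Put $u:=\lim_ju_j$ and $l:=\lfloor n/2\rfloor$. As $N\to\infty$, each of $u_l,u_{l+1},u_n$ is asymptotic to $u$. We count the $\GL_n^\pm$-conjugates of one element of $\mathrm{SL}_n^\pm$.
\[
\begin{array}{cc|l|l|l}
n&q&\text{element}&\text{centralizer order}&T/\sqrt N\text{ is asymptotically at least}\\ \hline
\text{odd}&\text{odd}&\pm\mathrm{diag}(1^l,(-1)^{l+1})&|\GL_l^\pm||\GL_{l+1}^\pm|&\sqrt{u_1/u^3}\\
\text{odd}&\text{even}&\text{Jordan type }2^l1&q^{l^2+2l}|\GL_l^\pm||\GL_1^\pm|&1/\sqrt{u_1u}\\
\text{even}&\text{even}&\text{Jordan type }2^l&q^{l^2}|\GL_l^\pm|&\sqrt{qu_1/u}\\
\text{even}&\text{odd}&\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)&|\GL_l^\pm|^2\text{ or }|\GL_l(q^2)|&\sqrt{qu_1u/2}\,/\max\{1,u^2\}
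\end{array}
\]
In the first three rows the center of $\mathrm{SL}_n^\pm$ has odd order, so the conjugates have distinct images. In the last row the center has even order, and the projection is at most two-to-one on the conjugates.

For linear groups, $u\le u_1<1$, and $u\ge1/2$ when $q\ge3$. For unitary groups, $1\le u\le u_1$, and $u\le81/64$ when $q=2$. Hence every entry in the last column exceeds $0.7$.
\end{proof}

\subsection{Quotient-dominant groups}

\begin{thm}\label{thm:abelian}
Every sufficiently large abelian group that is not an elementary abelian $2$-group is quotient-dominant at every size $3\le m\le N/2$.
\end{thm}

\begin{proof}
For fixed $m\ge3$, the quantity $C-J$ in Lemma~\ref{lem:small} counts the pairs with different squares. So $S-1+J-C$ is zero when $S=1$ and negative when $S\ge2$. The latter has probability at least $1/2$.

Let $m\to\infty$. Since $K=N$, no subsequence is exceptional. If $T\ge1$, there are $NT/(T+1)\ge\max\{2T,N/2\}$ elements with $r(g)=0$. If $T=0$, then every $w_g\ge1/2$. Hence
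\[
e^\la\mu_-\ge\max\{2T,N/2\}(e^{\la/2}-1).
\]
It follows that $\mu_+\le(1/2+o(1))\mu_-$ and $\sigma=o(\mu_-)$, which settles the case $\Delta\to\infty$. If $\Delta=O(1)$, the same bound forces $N\rho=O(1)$, so $\alpha_2\lesssim\rho$. Also $\alpha_{-1}\ge\max\{2\alpha_1,\rho\sqrt N\}$, using \eqref{eq:wallis} when $T=0$. Theorem~\ref{thm:law}(ii) now applies.
\end{proof}

\subsection{Groups that change sides}

\begin{ex}\label{ex:one}
Let $G=D_n\times C_3$, where $D_n$ is dihedral of order $2n$ and $n$ is odd. Then $T=n$, and $3n-3$ elements have $c(g)=1/2$. When $\Delta\to\infty$, we have $\sigma=o(\Delta)$ and
\[
e^\la(\mu_+-\mu_-)=n(e^{\la/2}-1)-3n(e^{\la/4}-1)+o(e^\la\Delta).
\]
When $\Delta=O(1)$, we have $\alpha_{-1}=o(\alpha_1)$. Put $m_*=\sqrt{4N\log2}$, and let $m\to\infty$. Then almost all $m$-sets with $d\ne0$ are MQTP if $m\le(1-\epsilon)m_*$, and MPTQ if $m\ge(1+\epsilon)m_*$.
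\end{ex}

\begin{ex}\label{ex:two}
Let $G=\mathrm{SL}_2(q)$ with $q$ odd, so that $T=1$, $K=q+4$, and $T_3=o(N)$. If $\la$ tends to a positive constant, the proportion of $m$-sets that are MPTQ is
\[
\Phi\left(\sqrt{\frac{\la}{3(e^\la-1-\la)}}\right)+o(1),
\]
where $\Phi$ is the standard normal distribution function. The limit decreases from $1$ to $1/2$ as the constant grows. If instead $\la-L\to\infty$ and $2L-\la\to\infty$, then MQTP sets outnumber MPTQ sets by a factor $2+o(1)$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future work}\label{sec:future}

Three questions remain open.
\begin{enumerate}
\item We have not made ``sufficiently large'' explicit, so Conjecture~\ref{conj} is still open for finitely many groups. The threshold from our proof would be far too large for a computation like the one in \cite{Amit}.

\item Theorem~\ref{thm:law}(i) does not decide dominance when $\mu_+-\mu_-=o(\Delta)$. For example, if $\mu_++\mu_-=o(\sigma)$, it shows that each kind of set has probability $1/2+o(1)$. Deciding which is ahead would require an Edgeworth expansion for $d(A)$.

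\item Exceptional sequences can have other limit laws. Let $G$ be the free group of class $2$ and exponent $3$ on $n$ generators, and let $m=3^n$. Then $K\asymp|Z(G)|=N/m$, so $\Delta\asymp m$ and $\sigma=o(m)$. The number of central elements in $A$ is asymptotically $\Po(1)$, and by Lemma~\ref{lem:small} each lowers $d(A)$ by about $m$. Thus $d(A)/\Delta$ is not concentrated. It would be interesting to classify the laws that arise in this window.
\end{enumerate}

\begin{thebibliography}{ACH+26}

\bibitem[ACH+26]{Amit} Y. Amit, L. Chen, C. Housholder, J. Im, J. Khan, S. J. Miller, M. Palomares, and D. Pradhan, \emph{Product and quotient set dominance in finite groups}, arXiv:2610.12912.

\bibitem[ACD+22]{Ascoli} R. Ascoli, J. Cheigh, G. Z. Dantas e Moura, R. Jeong, A. Keisling, A. Lilly, S. J. Miller, P. Ngamlamai, and M. Phang, \emph{Sum and difference sets in generalized dihedral groups}, arXiv:2210.00669.

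\bibitem[BLZ26]{BLZ} M. Barbieri, M. Lek\v se, and A. Zozaya, \emph{On the expected value of energy in groups}, arXiv:2603.01866.

\bibitem[Cha09]{Chatterjee} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009), 1--40.

\bibitem[DS87]{DS} P. Diaconis and M. Shahshahani, \emph{Time to reach stationarity in the Bernoulli--Laplace diffusion model}, SIAM J. Math. Anal. \textbf{18} (1987), 208--218.

\bibitem[FG12]{FG} J. Fulman and R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

\bibitem[HH80]{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem[HM09]{HM} P. Hegarty and S. J. Miller, \emph{When almost all sets are difference dominated}, Random Structures Algorithms \textbf{35} (2009), 118--136.

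\bibitem[HLM17]{HLM} A. Hemmady, A. Lott, and S. J. Miller, \emph{When almost all sets are difference dominated in $\mathbb Z/n\mathbb Z$}, Integers \textbf{17} (2017), A54.

\bibitem[JS68]{JS} K. Jogdeo and S. M. Samuels, \emph{Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation}, Ann. Math. Statist. \textbf{39} (1968), 1191--1195.

\bibitem[LS96]{LS} M. W. Liebeck and A. Shalev, \emph{Classical groups, probabilistic methods, and the $(2,3)$-generation problem}, Ann. of Math. \textbf{144} (1996), 77--125.

\bibitem[MN26]{MN} S. Mandal and Neetu, \emph{Exact and asymptotic counts of MSTD, MDTS, and balanced sets in dicyclic groups}, arXiv:2602.09073.

\bibitem[MO07]{MO} G. Martin and K. O'Bryant, \emph{Many sets have more sums than differences}, in Additive Combinatorics, CRM Proc. Lecture Notes \textbf{43}, Amer. Math. Soc., 2007, 287--305.

\bibitem[MV14]{MV} S. J. Miller and K. Vissuet, \emph{Most subsets are balanced in finite groups}, in Combinatorial and Additive Number Theory, Springer, 2014, 147--157.

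\bibitem[New80]{Newman} C. M. Newman, \emph{Normal fluctuations and the FKG inequalities}, Comm. Math. Phys. \textbf{74} (1980), 119--128.

\bibitem[Tro12]{Tropp} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem[Yad07]{Yadin} A. Yadin, \emph{When do random subsets decompose a finite group?}, arXiv:0712.3019.

\bibitem[Zha10]{Zhao} Y. Zhao, \emph{Counting MSTD sets in finite abelian groups}, J. Number Theory \textbf{130} (2010), 2308--2322.

\end{thebibliography}
\end{document}
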